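# A short proof of the Minamoto–Yamaura theorem on the Happel functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamoto and Yamaura determined when the Happel functor of a finitely graded Iwanaga–Gorenstein algebra is fully faithful and when it is an equivalence. We give a short proof based on truncation of graded complexes and the duality $\operatorname{RHom}(-,A)$. The proof does not need their hypothesis that $A$ is module-finite over a commutative Noetherian ring. It also shows that the graded singularity category has a thick generator exactly when $A_0$ has finite global dimension, which answers a question in their paper.

## 1. Introduction

### The theorem

Throughout, $A=\bigoplus_{i=0}^{\ell}A_i$ is a graded ring with $\ell\ge1$ and $A_\ell\neq0$. We assume that $A$ is *Iwanaga–Gorenstein*: on both sides, it is Noetherian and has finite graded injective dimension. Modules are graded right modules, and $M(j)_i=M_{i+j}$. Put $\Lambda=A_0$, and regard $\Lambda$-modules as $A$-modules concentrated in degree $0$.

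Let $\mathcal D=\mathsf D^{\mathrm b}(\operatorname{mod}^{\mathbb Z}A)$ be the bounded derived category of finitely generated modules, and let $\mathcal P$ be its subcategory of perfect complexes. Write $\pi\colon\mathcal D\to\mathcal S=\mathcal D/\mathcal P$ for the quotient functor. Let $\operatorname{mod}^{[a,b]}A$ consist of the finitely generated modules vanishing outside degrees $[a,b]$. The *Happel functor* is
$$
\mathcal H\colon\ \mathsf D^{\mathrm b}(\operatorname{mod}^{[0,\ell-1]}A)\longrightarrow\mathcal D\xrightarrow{\ \pi\ }\mathcal S .
$$
In [MY1] this functor is called $\varpi$, and $\mathcal H$ denotes its composite with Buchweitz's equivalence $\mathcal S\simeq\underline{\mathsf{CM}}^{\mathbb Z}A$ [Bu]. The distinction does not affect any statement below.

For a module or complex $X$, let $X_{\ge a}\subseteq X$ be its part in internal degrees $\ge a$, and put $X_{<a}=X_{\le a-1}=X/X_{\ge a}$. Set
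$$
T=\bigoplus_{i=0}^{\ell-1}A(-i)_{<\ell}.
$$
This is a projective generator of $\operatorname{mod}^{[0,\ell-1]}A$, and $\nabla A=\operatorname{End}(T)$ is the Beilinson algebra. The functor $\mathcal H$ induces a ring homomorphism $\gamma\colon\nabla A\to\operatorname{End}_{\mathcal S}(\mathcal HT)$.

We use the following definitions from [MY1].

- $A$ is *right homologically well-graded* (right hwg) if $\bigoplus_n\operatorname{Ext}^n_A(\Lambda,A)$ is concentrated in one internal degree. That degree must be $\ell$, since $\operatorname{Hom}_A(\Lambda,A)_\ell=A_\ell\ne0$. The ring $A$ is *hwg* if both $A$ and $A^{\mathrm{op}}$ are right hwg.
- $\Lambda$ satisfies *condition* (F) if every finitely generated $\Lambda$-module has finite projective dimension and finite injective dimension.
- $G\in\mathcal S$ is a *thick generator* if $\operatorname{thick}G=\mathcal S$. It is *tilting* if, in addition, $\operatorname{Hom}(G,G[n])=0$ for $n\ne0$.

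**Main Theorem** ([MY1, Theorem 1.3]). *Suppose that $A$ is a module-finite algebra over a commutative Noetherian ring. The following are equivalent.*

1. *$A$ is hwg (resp. $A$ is hwg and $\Lambda$ satisfies* (F)*).*
2. *$\mathcal H$ is fully faithful (resp. an equivalence).*
3. *$\gamma$ is an isomorphism and $\operatorname{Hom}(\mathcal HT,\mathcal HT[n])=0$ for $n\ne0$ (resp. $\gamma$ is an isomorphism and $\mathcal HT$ is tilting).*

### Previous work

Happel [H1, H2] treated the trivial extension of a finite-dimensional algebra by its dual. The self-injective case follows from work of Chen [C], Minamoto–Mori [MM] and Yamaura [Y].

For finite-dimensional $A$, Lu and Zhu [LZ] showed that a tilting object in $\mathcal S$ forces $\operatorname{gldim}\Lambda<\infty$. In the same setting, Minamoto and Yamaura [MY3] showed that $\operatorname{gldim}\Lambda<\infty$ makes $\mathcal H$ essentially surjective.

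The only proof of the full theorem that I know is the one in [MY1]. It reduces to $\ell=1$ by quasi-Veronese algebras and relies on the decomposition theory for complexes of graded injectives from [MY2]. It obtains left–right symmetry from a structure theorem involving cotilting bimodules, and it imports a theorem on the kernel of $\mathcal H$. To derive (F), it constructs an orthogonal decomposition of $\mathcal S$.

### What is new

Our proof of the Main Theorem uses none of those tools. We split it into two independent statements, neither of which needs a base ring.

**Theorem A.** *The following are equivalent.*

- (a) *$A$ is right hwg.*
- (b) *$A$ is hwg.*
- (c) *$\mathcal H$ is fully faithful.*
- (d) *$\gamma$ is an isomorphism and $\operatorname{Hom}(\mathcal HT,\mathcal HT[n])=0$ for $n\neq0$.*

**Theorem B.** *The following are equivalent.*

- (a) *$\Lambda$ satisfies* (F).
- (b) *$\operatorname{gldim}\Lambda<\infty$.*
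- (c) *$\mathcal H$ is essentially surjective.*
- (d) *$\mathcal HT$ is a thick generator of $\mathcal S$.*
- (e) *$\mathcal S$ has a thick generator.*

*Deduction of the Main Theorem.* Its first version is contained in Theorem A. The three "resp." conditions are, in order, A(b) with B(a), A(c) with B(c), and A(d) with B(d). Hence they too are equivalent. ∎

By B(e), the "resp." conditions are also equivalent to "$A$ is hwg and $\mathcal S$ has a tilting object", the additional condition in [MY1, Theorem 6.16]. The implication B(e)⇒B(a) is left open in [MY1], after Proposition 6.9.

There are two main simplifications. The implication A(d)⇒A(a) comes from dualizing one projective resolution. The necessity of (F) comes from testing against modules placed just outside a given interval of degrees. The implications A(a)⇒A(c) and B(b)⇒B(c) follow Orlov's method [O], also used in [BS] and [MY1, Proposition 4.9]. We prove them in full.

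Section 5 is not needed for the Main Theorem. It recovers the additional criterion $\operatorname{Ker}\mathcal H=0$ of [MY1, Theorem 6.3].

## 2. Four standard facts

We regard $\mathcal D$ as a full subcategory of the derived category of all graded modules. "Degree" means internal degree unless we say otherwise.

For $I\subseteq\mathbb Z$, let $\mathcal D_I\subseteq\mathcal D$ consist of the complexes whose cohomology vanishes in degrees outside $I$. Put $\mathcal P_I=\operatorname{thick}\{A(-i):i\in I\}$. A superscript $\circ$ denotes the corresponding category for $A^{\mathrm{op}}$. Write $X^*$ for the graded $\operatorname{RHom}_A(X,A)$, on either side. Thus
$$
\operatorname{Hom}(A(-i),X[n])=H^n(X)_i,\qquad \operatorname{Hom}(X,A(i)[n])=H^n(X^*)_i .
$$

**2.1. Orthogonality.** *For every $a\in\mathbb Z$,*
$$
\operatorname{Hom}(\mathcal P_{<a},\mathcal D_{\ge a})=0,\qquad
\operatorname{Hom}(\mathcal D_{\ge a},\mathcal D_{<a})=0,\qquad
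(\mathcal D_{\ge a})^*\subseteq\mathcal D^\circ_{\le\ell-a}.
$$

The first assertion is immediate. Truncation is exact, so $X\in\mathcal D_{\ge a}$ is isomorphic to $X_{\ge a}$ and has a projective resolution vanishing in degrees $<a$. Likewise, $Y\in\mathcal D_{<a}$ is isomorphic to $Y_{<a}$. This gives the second assertion. The third follows from the second, since $A(i)\in\mathcal D_{\le\ell-i}$.

**2.2. Intervals of degrees.** *The natural functor $\mathsf D^{\mathrm b}(\operatorname{mod}^{[a,b]}A)\to\mathcal D_{[a,b]}$ is an equivalence.*

It is essentially surjective by truncation. Let $X,Y$ be bounded complexes over $\operatorname{mod}^{[a,b]}A$. Choose a projective resolution $F\to X$ over $A$ vanishing in degrees $<a$. Then $F_{\le b}\to X$ is a projective resolution in $\operatorname{mod}^{[a,b]}A$, and $\operatorname{Hom}^\bullet(F_{\le b},Y)=\operatorname{Hom}^\bullet(F,Y)$. This gives full faithfulness.

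We therefore identify $\mathcal H$ with the restriction of $\pi$ to
$$\mathcal W=\mathcal D_{[0,\ell-1]}.$$
It also follows that $\operatorname{Hom}_{\mathcal D}(T,T[n])=0$ for $n\ne0$, and that $\operatorname{Hom}_{\mathcal D}(M,N[n])=\operatorname{Ext}^n_\Lambda(M,N)$ for $M,N\in\operatorname{mod}\Lambda$.

**2.3. Splitting by the degree of generators.** *Let $F$ be a complex of finitely generated projectives, and let $F'\subseteq F$ be the subcomplex generated by the elements of degree $<a$. The terms of $F'$ lie in $\operatorname{add}\{A(-i):i<a\}$, and those of $F/F'$ lie in $\operatorname{add}\{A(-i):i\ge a\}$.*

This is clear for free modules and passes to direct summands. In particular, the inclusion $F'\subseteq F$ splits termwise.

**2.4. Duality.** *For every complex $Q$ of finitely generated projectives, bounded or not, $Q^*$ is computed by dualizing termwise, so $Q^{**}\cong Q$. In particular, $(-)^*$ is a duality between $\mathcal D$ and $\mathcal D^\circ$, exchanging $\mathcal P_I$ and $\mathcal P^\circ_{-I}$.*

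In an acyclic complex of projectives, every cycle module is a syzygy of arbitrarily high order. Since $A$ has finite injective dimension, the termwise dual of such a complex is acyclic. Thus termwise dualization preserves quasi-isomorphisms between complexes of projectives and computes $(-)^*$. Finite injective dimension also shows that $(-)^*$ preserves boundedness of cohomology.

## 3. Proof of Theorem A

**Lemma 1.** *The following are equivalent:*

- (i) *$A$ is right hwg;*
- (ii) *$(\mathcal D_{<\ell})^*\subseteq\mathcal D^\circ_{>0}$, that is, $\operatorname{Hom}(\mathcal D_{<\ell},\mathcal P_{\ge0})=0$;*
- (iii) *$T^*\in\mathcal D^\circ_{>0}$.*

*Proof.* (i)⇒(ii). As a triangulated category, $\mathcal D_{<\ell}$ is generated by the finitely generated modules $M$ concentrated in a single degree $i<\ell$. For such an $M$, take an exact sequence
$$0\to M'\to\Lambda(-i)^r\to M\to0.$$
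The cohomology of $\Lambda(-i)^*$ lies in degree $\ell-i>0$. Hence $H^n(M^*)_j\cong H^{n-1}(M'^*)_j$ for $j\le0$. Since $M'$ is again concentrated in degree $i$, these groups vanish by induction on $n$, starting from $n<0$.

(ii)⇒(iii) holds because $T\in\mathcal D_{<\ell}$.

(iii)⇒(i). The last summand of $T$ is $\Lambda(1-\ell)$, so $\Lambda^*\in\mathcal D^\circ_{\ge\ell}$. Also $\Lambda^*\in\mathcal D^\circ_{\le\ell}$ by 2.1. ∎

**(a)⇔(b).** Only (a)⇒(b) needs proof. Shifting degrees in (ii) gives $(\mathcal D_{\le0})^*\subseteq\mathcal D^\circ_{\ge\ell}$. Let $Y\in\mathcal D^\circ_{<\ell}$. The dual of the truncation map $Y^*\to(Y^*)_{\le0}$ goes from an object of $\mathcal D^\circ_{\ge\ell}$ to $Y$, so it vanishes by 2.1. By duality, the truncation map vanishes too. It is the identity in degrees $\le0$, so $Y^*\in\mathcal D_{>0}$. This is (ii) for $A^{\mathrm{op}}$.

**(a)⇒(c).** Let $X,Y\in\mathcal W$, and let $s\colon Z\to X$ have perfect cone $P$. By 2.3 there is a triangle $P'\to P\to P''\to$ with $P'\in\mathcal P_{<0}$ and $P''\in\mathcal P_{\ge0}$. By (ii), the map $X\to P$ lifts to $P'$. Complete the lift to a triangle
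$$Z'\xrightarrow{\ s'\ }X\to P'\to .$$
The composite $Z'\to X\to P$ is zero, so $s'=st$ for some $t\colon Z'\to Z$. By 2.1, composition with $s'$ is a bijection $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(Z',Y)$.

Every morphism $\pi X\to\pi Y$ has the form $\pi(f)\pi(s)^{-1}$ for such an $s$. Writing $ft=hs'$, we see that it equals $\pi(h)$. If $h\colon X\to Y$ satisfies $\pi(h)=0$, then $hs=0$ for some such $s$. Hence $hs'=0$, and so $h=0$.

**(c)⇒(d)** follows from 2.2.

**(d)⇒(a).** By (d) and the five lemma,
$$
\pi\colon\operatorname{Hom}_{\mathcal D}(T,Z)\to\operatorname{Hom}_{\mathcal S}(\pi T,\pi Z)\quad\text{is bijective for all }Z\in\operatorname{thick}T. \tag{1}
$$
Choose a bounded-above resolution $F$ of $T^*$ by finitely generated projectives. Let $\iota\colon F'\hookrightarrow F$ be the subcomplex generated by the elements of degree $\le0$, and consider
$$
g=\iota^*\colon\ T\cong F^*\longrightarrow Q:=(F')^* .
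$$
It suffices to show that $g=0$ in the derived category. Indeed, then $\iota=g^*=0$ there by 2.4. Since $\iota$ is the identity in degrees $\le0$, this gives $T^*\in\mathcal D^\circ_{>0}$, and Lemma 1 applies.

By 2.3, the chain map $F^*\to Q$ is surjective, and its kernel $(F/F')^*$ is generated in degrees $<0$. The kernel therefore vanishes in degrees $\ge\ell$. So $Q_{\ge\ell}\cong(F^*)_{\ge\ell}$ is acyclic, and
$$q\colon Q\to Q_{<\ell}$$
is a quasi-isomorphism. The terms of $Q$ are projectives generated in degrees $\ge0$, so the terms of $Q_{<\ell}$ lie in $\operatorname{add}T$.

Let $P$ be the quotient of $Q$ obtained by deleting its terms in positive *cohomological* degrees. Since $Q$ is bounded below, $P$ is perfect and $P_{<\ell}\in\operatorname{thick}T$. The composite
$$
T\xrightarrow{\ qg\ }Q_{<\ell}\longrightarrow P_{<\ell}
$$
factors through $P$. It is therefore killed by $\pi$, and so is zero by (1).

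Thus $qg$ factors through the kernel of the surjection $Q_{<\ell}\to P_{<\ell}$. That kernel is a complex concentrated in positive cohomological degrees, so it receives no nonzero morphism from the module $T$. Hence $qg=0$, and $g=0$. ∎

## 4. Proof of Theorem B

We use two classical results of Auslander [A]. The right global dimension of a ring is the supremum of the projective dimensions of its cyclic right modules. For a two-sided Noetherian ring, the left and right global dimensions agree.

**(a)⇒(b).** Let $M\ne0$ be a finitely generated $\Lambda$-module, and put $n=\operatorname{pd}M<\infty$. The functor $\operatorname{Ext}^n_\Lambda(M,-)$ is right exact and nonzero on $\operatorname{mod}\Lambda$, so $\operatorname{Ext}^n_\Lambda(M,\Lambda)\ne0$. Hence $\operatorname{gldim}\Lambda\le\operatorname{id}\Lambda_\Lambda<\infty$.

**Lemma 2.** *Suppose that $\operatorname{gldim}\Lambda<\infty$. For $X\in\mathcal D_{\ge i}$ and $a>i$, there is a triangle $P\to X\to Y\to$ with $P\in\mathcal P_{[i,a-1]}$ and $Y\in\mathcal D_{\ge a}$. The same holds over $A^{\mathrm{op}}$.*

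*Proof.* We may assume that $X=X_{\ge i}$. Resolve the complex of $\Lambda$-modules $X_i$ by a bounded complex $E$ of finitely generated projective $\Lambda$-modules. The induced map $E\otimes_\Lambda A(-i)\to X$ is a quasi-isomorphism in degrees $\le i$, so its cone lies in $\mathcal D_{\ge i+1}$. Repeat, and use the octahedral axiom. ∎

**(b)⇒(c).** By Lemma 2, every object of $\mathcal S$ is isomorphic to $\pi Y$ for some $Y\in\mathcal D_{\ge0}$. Apply the lemma to $Y^*$ with $a=1$, and dualize. This gives a triangle
$$
Z\to Y\to P\to\qquad\text{with } P\in\mathcal P_{\ge0}\text{ and } Z\in(\mathcal D^\circ_{\ge1})^*\subseteq\mathcal D_{<\ell},
$$
where the inclusion is 2.1. Both $Y$ and $P$ lie in $\mathcal D_{\ge0}$, so $Z$ does too. Thus $Z\in\mathcal W$ and $\pi Z\cong\pi Y$.

**(b)⇒(d).** For $X\in\mathcal W$, apply Lemma 2 with $i=0$ and $a=\ell$. Truncating the triangle gives $X\cong X_{<\ell}\cong P_{<\ell}\in\operatorname{thick}T$. So $\mathcal W=\operatorname{thick}T$, and (d) follows from the essential surjectivity just proved.

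**(d)⇒(e)** is trivial.

**(c)⇒(a) and (e)⇒(a).** In either case there is a finite interval $[u,v]$ such that $\pi(\mathcal D_{[u,v]})$ generates $\mathcal S$ as a thick subcategory. Thick subcategories of $\mathcal D/\mathcal P$ correspond to thick subcategories of $\mathcal D$ containing $\mathcal P$, so
$$\mathcal D=\operatorname{thick}(\mathcal P\cup\mathcal D_{[u,v]}).$$
Consider the objects $X\in\mathcal D$ for which there is an $n_0$ such that
$$
\operatorname{Hom}\bigl(X,N(1-u)[n]\bigr)=0=\operatorname{Hom}\bigl(N(-v-1),X[n]\bigr)
\quad\text{for all } n\ge n_0,\ N\in\operatorname{mod}\Lambda .
$$
They form a thick subcategory. It contains $\mathcal D_{[u,v]}$ by 2.1, because the test modules lie in degrees $u-1$ and $v+1$. It contains each $A(i)$, because $A(i)$ is projective and has finite injective dimension. It is therefore all of $\mathcal D$.

For $M\in\operatorname{mod}\Lambda$, take $X=M(1-u)$ and then $X=M(-v-1)$. By 2.2,
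$$\operatorname{Ext}^n_\Lambda(M,N)=0=\operatorname{Ext}^n_\Lambda(N,M)$$
for $n\gg0$, uniformly in $N\in\operatorname{mod}\Lambda$. Taking $N$ to be a high syzygy of $M$ gives $\operatorname{pd}M<\infty$, and Baer's criterion gives $\operatorname{id}M<\infty$. ∎

This completes the proof of the Main Theorem.

## 5. Complement: the kernel criterion

Theorem 6.3 of [MY1] lists one further equivalent condition. Here we keep the hypothesis on the base ring. The complex $K$ below is the test object used in [MY1], constructed directly for every $\ell$.

**Proposition C.** *Suppose that $A$ is a module-finite algebra over a commutative Noetherian ring $k$. Then $A$ is hwg if and only if $\mathcal H$ annihilates no nonzero object.*

*Proof.* Necessity follows from Theorem A. Conversely, assume that $\mathcal W\cap\mathcal P=0$.

For any graded module $M$, let $\Gamma M$ be its largest submodule vanishing in degrees $\ge\ell$. Then $\operatorname{Hom}(N,\Gamma M)=\operatorname{Hom}(N_{<\ell},M)$. Since truncation is exact, $\Gamma$ preserves injectives. Let $I$ be an injective resolution of $A$ of finite length $d$, and put $K=\Gamma I$. For every module $N$,
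$$
\operatorname{Hom}(N,K[n])=\operatorname{Hom}(N_{<\ell},A[n]). \tag{2}
$$
Taking $N=A(-i)$ shows that $H^n(K)_i$ is finitely generated over $k$. It vanishes for $i\ge\ell$, since then $N_{<\ell}=0$. It also vanishes for $i<0$, since then $N_{<\ell}=N$ and $A_i=0$. So $K\in\mathcal W$.

For every finitely generated graded left module $L$, the complex $L^*$ lies in nonnegative cohomological degrees. Hence
$$\operatorname{Hom}(K^*,L[n])\cong\operatorname{Hom}(L^*,K[n])=0\qquad(n>d).$$
Thus $K^*$ has finite projective dimension. So $K^*$ is perfect, and therefore so is $K$. Our assumption now gives $K=0$.

Finally, (2) with $N=\Lambda(-i)$ gives $H^n(\Lambda^*)_i=0$ for all $n$ and all $i<\ell$. By 2.1, $A$ is right hwg, and by Theorem A it is hwg. ∎
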